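\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Singular force and gyroscopic dynamics of a ferromagnet with point defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relation between the field momentum and the singular force is extended to a three-dimensional ferromagnet with Bloch points of arbitrary charges, and is turned into a closed system of equations of motion. Besides the gyroscopic singular force there is an exchange one, fixed by the angular profile of the defect. We prove that the undamped Landau--Lifshitz equation, supplemented by the balance of this force at each defect, has a unique local solution with moving Bloch points for every compatible initial state. No smallness, symmetry or regularization of the core is assumed. As an application, we show that the trajectories obey no Thiele equation of finite order. The linear response of a hedgehog is governed by a time derivative of order one half.
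\end{abstract}

\section{Introduction}

Topological defects often behave as particles, and one would like to derive their equations of motion from the balance of field momentum. In a ferromagnet this meets an old difficulty: the canonical momentum depends on the gauge and is not conserved in the presence of singularities \cite{Haldane,Volovik}. For planar skyrmions, Papanicolaou and Tomaras \cite{PT} replaced it by a moment of the vorticity. Sheka \cite{Sheka} kept the canonical momentum and showed that its balance contains an additional \emph{singular force}, which he identified, up to sign, with the gyroscopic force on a two-dimensional soliton. Gauge-invariant momenta and a gauge-invariant energy--momentum tensor were constructed later by Tchernyshyov and co-workers \cite{Tch,DasTch,DiTch}. In the solitons treated in \cite{PT,Sheka,Tch,DasTch,DiTch} the magnetization is smooth, and only the angular variables or the gauge potential are singular.

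A Bloch point \cite{Doring} is different, since the magnetization itself is discontinuous there. Its statics was analysed by Brezis, Coron and Lieb \cite{BCL}. Spin waves on a fixed Bloch point were studied in \cite{Elias}, and its pinning by the lattice in \cite{Kim}. Its motion is often regarded as lying outside the continuum model with fixed length of the magnetization, and a regularized model was recently proposed for that reason \cite{Kuchkin}. The local existence and uniqueness theorems for the undamped Landau--Lifshitz equation \cite{SSB,McG} require continuous data. The weak solutions of \cite{SSB} allow singularities but give no information about them. We know of no existence or uniqueness theorem for the conservative dynamics with mobile Bloch points.

In this paper we prove such a theorem, using the singular force as the missing equation. In section~\ref{s:balance} we derive the force balance for point defects. In section~\ref{s:gyro} we put the equations in gyroscopic form, find that this form is not closed, and state the main result, Theorem~\ref{t:main}. The proof occupies sections~\ref{s:static}--\ref{s:nonlinear}. Its central step is an estimate which gives the trajectory half a time derivative more than the energy controls. In section~\ref{s:Thiele} we construct a dense set of admissible initial states and discuss the Thiele approach. Section~\ref{s:concl} contains the conclusions.

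\section{Energy and force-balance equations}\label{s:balance}

Let $m(x,t)$, $x\in\R^3$, be a unit vector field with the energy
\[
H=\int\Bigl[\tfrac12|\nabla m|^2+U(m)\Bigr]\dd x .
\]
Here $U$ is a smooth function on $S^2$ with gradient $U'$, and both vanish at a fixed vector $m_\infty$. The Landau--Lifshitz equation $m_t=m\times\tau$ can be written as
\begin{equation}\label{LL}
m\times m_t+\tau=0,\qquad \tau=\Delta m+|\nabla m|^2m-U'(m).
\end{equation}

We call $m$ a \emph{state} if there are distinct points $X_1,\dots,X_N$ such that $m-m_\infty\in H^2$ outside any neighbourhood of them, while near $X_a$
\begin{equation}\label{state}
m=g_a(\omega)+\phi_a,\qquad \phi_a\in H^2,\qquad \phi_a(X_a)=0 .
\end{equation}
Here $r=|x-X_a|$, $\omega=(x-X_a)/r$, and the \emph{profile} $g_a:S^2\to S^2$ is a harmonic map of degree $q_a\ne0$. Thus $g_a$ is a rational function of the stereographic coordinate or of its conjugate. The density $\cQ_a=\frac12|\nabla_Sg_a|^2$ is the modulus of its Jacobian, and $\int_{S^2}\cQ_a=4\pi|q_a|$.

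The Hardy and Sobolev inequalities give
\begin{equation}\label{hardy}
r^{-2}\phi_a,\ r^{-1}\nabla\phi_a\in L^2,\qquad \nabla\phi_a\in L^6,\qquad \phi_a=O(r^{1/2}).
\end{equation}
Since $g_a(\omega)$ is harmonic away from $X_a$, it follows that $\tau\in L^2$. Integrals over spheres $r=\varepsilon$ will be taken along a sequence $\varepsilon\to0$ on which $\varepsilon\int_{S^2}|\nabla\phi_a|^2\dd\omega\to0$. Then $\phi_a$ does not contribute to them.

A \emph{motion} is a family of states with three properties. The positions $X_a$ and profiles $g_a$ are smooth in $t$. In the frame moving with $X_a$, the function $\phi_a$ is smooth in $t$ with values in $H^2$. Away from the defects, $m-m_\infty$ is smooth in $t$ with values in every $H^k$.

Away from the defects the stress tensor satisfies
\[
T_{ij}=\bigl(\tfrac12|\nabla m|^2+U\bigr)\delta_{ij}-\partial_im\cdot\partial_jm,\qquad
\partial_jT_{ij}=-\tau\cdot\partial_im .
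\]
Its flux through a small sphere around $X_a$ tends to
\begin{equation}\label{F}
F_a=\int_{S^2}\cQ_a(\omega)\,\omega\,\dd\omega,\qquad |F_a|<4\pi|q_a| .
\end{equation}
This is the centre-of-mass integral of the static theory \cite{BCL}. For $q_a=\pm1$ it vanishes exactly when $g_a$ is an orthogonal transformation.

Let us introduce the gyroscopic force density and the vorticity,
\[
\cF_i=m\cdot(m_t\times\partial_im),\qquad
\cB_k=\tfrac12\epsilon_{kij}\,m\cdot(\partial_im\times\partial_jm).
\]
On a solution of \eqref{LL} we have $\cF_i=\partial_jT_{ij}$, so $\int\cF\,\dd x=-\sum_aF_a$. For any motion, $\partial_t\cB=\operatorname{curl}\cF$ away from the defects. Near $X_a$, to leading order, $\cF=\dot X_a\times\cB$, and $\cB$ is radial with flux $4\pi q_a$. Take a smooth compactly supported field $A$ and remove small balls moving with the defects. The surface terms in $\frac{\dd}{\dd t}\int A\cdot\cB$ are
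\[
-\oint\bigl[A\cdot(\omega\times\cF)+(A\cdot\cB)(\omega\cdot\dot X_a)\bigr]\dd S
\ \longrightarrow\ -4\pi q_a\,A(X_a)\cdot\dot X_a .
\]
Now let $A=\frac12\,b\times x$, with $b$ constant, and cut it off at a large radius. Since $\cF\in L^1$, the cutoff can be removed. For the momentum $P=\frac12\int x\times\cB\,\dd x$, the three-dimensional form of that in \cite{PT}, we obtain
\begin{equation}\label{balance}
\frac{\dd P}{\dd t}=-\sum_aF_a-2\pi\sum_aq_a\,X_a\times\dot X_a .
\end{equation}
If $P$ diverges at infinity, its increments are defined by this limit.

The last term of \eqref{balance} is the gyroscopic singular force of a point defect. The term with $F_a$ comes from the exchange energy and has no counterpart in \cite{Sheka}, where the energy density is regular.

Let $f_a(t)$ be a given smooth external force applied to the $a$th defect. A free defect has $f_a=0$. As equations of motion we take \eqref{LL}, away from the defects, together with
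\begin{equation}\label{law}
F_a+f_a=0,\qquad a=1,\dots,N .
\end{equation}

\section{Gyroscopic form and the equations of motion}\label{s:gyro}

We first introduce coordinates near a state $m_0$ with positions $X_a^0$ and profiles $g_a^0$. Let $\chi_a$ be cutoff functions with disjoint small supports, equal to one near $X_a^0$. Put
\[
x=y+\sum_a\chi_a(y)(X_a-X_a^0),\qquad
u(y)=m(x)=\frac{m_0(y)+\psi(y)}{|m_0(y)+\psi(y)|},\qquad \psi\perp m_0 .
\]
From now on $r$ is the distance from $y$ to the nearest $X_a^0$, truncated at one.

The profiles near $g_a^0$ form a manifold of dimension $4|q_a|+2$. Denote them by $g_a^c$, where $c$ collects the coordinates on all these manifolds. The states near $m_0$ are then given by
\[
\psi=\Gamma(c)+\varphi,\qquad
\Gamma(c)=\Pi\sum_a\chi_a\Bigl(\frac{g_a^c}{g_a^c\cdot g_a^0}-g_a^0\Bigr).
\]
Here $\Pi$ is the projection on the plane $m_0^\perp$, and $\varphi\perp m_0$ belongs to the space $D_0$ of $H^2$ functions vanishing at all $X_a^0$. So a state is a point $z=(X,c,\varphi)$ of a Hilbert space $D$. We work in a small ball about the point $z_0$ which represents $m_0$.

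Variations of $(X,\psi)$ are written $\delta=(\xi,\eta)$, with $\xi\in\R^{3N}$ and $\eta\perp m_0$. They form the space $V$ if $\eta\in H^1$, and the space $Y$ if $\eta\in L^2$. Thus $V\subset Y\subset V^*$. We also regard $\dot z$ as the element $(\dot X,\dot\psi)$ of $V$. The variations of the field at fixed $y$ and at fixed $x$ are
\[
w=\frac{\partial u}{\partial\psi}\,\eta,\qquad W=w-(\zeta\cdot\nabla_x)m,\qquad \zeta=\sum_a\chi_a\xi_a .
\]
The \emph{gyroscopic form} is
\[
\Omega(\delta,\delta')=\int m\cdot(W\times W')\,\dd x .
\]
It is nondegenerate on $V$. Indeed, $W=0$ implies $\zeta\cdot\nabla m\in H^1$, which forces $\xi=0$ and then $\eta=0$.

The variation of the energy due to $\xi$ is $\int T_{ij}\partial_j\zeta_i\,\dd x$. Integration by parts gives
\[
\dd H(\delta)=-\int\tau\cdot W\,\dd x-\sum_aF_a\cdot\xi_a .
\]
Hence $F_a$ is the force exerted by the field on the defect. Equations \eqref{LL} and \eqref{law} together are equivalent to
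\begin{equation}\label{G}
G(z):=\Omega(\dot z,\cdot)-\dd H+f=0,
\end{equation}
where $f(\delta)=\sum_af_a\cdot\xi_a$. Evaluating \eqref{G} on $\dot z$ gives the work equation
\begin{equation}\label{work}
\frac{\dd H}{\dd t}=\sum_af_a\cdot\dot X_a .
\end{equation}

We shall use the following bounds, in which derivatives are taken in the coordinates $(X,\psi)$:
\begin{equation}\label{bounds}
\begin{gathered}
\dd H\in Y,\qquad |\Omega(\delta,\delta')|\le C\|\delta\|_Y\|\delta'\|_Y,\\
|\dd^2H(\delta,\delta')|\le C\|\delta\|_V\|\delta'\|_V,\qquad
|\partial_\delta\Omega(\dot z,\delta')|\le C\|\dot z\|_D\|\delta\|_V\|\delta'\|_Y .
\end{gathered}
\end{equation}
For the first one, write $u=g^c+\phi$ near a defect. Apart from $U'$, the field $\tau$ consists of $\Delta\phi$, $r^{-2}\phi$, $r^{-1}\nabla\phi$ and $|\nabla\phi|^2$ with bounded coefficients, and \eqref{hardy} applies. For the others, note that $\dot\psi\in L^2\cap L^\infty$ and that $\nabla m_0$, $\nabla\psi$ lie both in $L^2$ and in $r^{-1}L^\infty+L^3$. Multiplication by a function of the last class maps $H^1$ to $L^2$. The same estimates show that these four objects depend smoothly on $z$, with all derivatives bounded on our ball.

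Let us calculate $\dd\Omega$. Take a three-parameter family of states, with derivatives $\partial_1,\partial_2,\partial_3$ at fixed $x$, and put $s_{23}=m\cdot(\partial_2m\times\partial_3m)$. The cyclic sum of $\partial_1s_{23}$ vanishes, because three tangent vectors to $S^2$ are coplanar. Only the motion of the excised balls contributes. On their surfaces $s_{23}=\cB\cdot(\xi^2_a\times\xi^3_a)$ to leading order, and
\[
\sum_{\rm cyc}(\omega\cdot\xi_a^1)\,\omega\cdot(\xi_a^2\times\xi_a^3)=\det(\xi_a^1,\xi_a^2,\xi_a^3).
\]
Therefore
\begin{equation}\label{dOmega}
\dd\Omega(\delta^1,\delta^2,\delta^3)=-4\pi\sum_aq_a\det(\xi^1_a,\xi^2_a,\xi^3_a).
\end{equation}

So $\Omega$ is not the curl of any gauge potential on the space of states, even locally. The gauge transformation used in \cite{Sheka} to recover a Lagrangian has no analogue here. The Jacobi identity, on which the conserved momenta of \cite{Tch} rest, fails as it does for a charge in a cloud of monopoles \cite{Jackiw}. Nevertheless, \eqref{G} determines the dynamics.

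We call $m_0$ \emph{compatible} with $f$ if some motion starting at $m_0$ satisfies \eqref{G} to infinite order at $t=0$. This condition is clearly necessary for a solution to exist. Section~\ref{s:Thiele} shows that it holds for a dense set of states.

\begin{theorem}\label{t:main}
Let $m_0$ be a state with any finite number of Bloch points of any charges, and let it be compatible with the smooth forces $f_a(t)$. Then for some $T>0$ there is exactly one motion on $[0,T]$ which starts at $m_0$ and satisfies \eqref{LL} and \eqref{law}. It obeys the balance equations \eqref{balance} and \eqref{work}.
\end{theorem}

Condition \eqref{law} cannot be omitted. If $f$ is changed by a function which vanishes to infinite order at $t=0$, then $m_0$ remains compatible, and the theorem gives another solution of \eqref{LL} with the same initial state.

\section{The field near a point defect}\label{s:static}

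For fields $v$ tangent to $S^2$ along a profile $g$, put $Jv=g\times v$. The second variation of the exchange energy at $g(\omega)$ is the operator
\[
L_g=-\partial_r^2-\frac2r\,\partial_r+\frac{A_g}{r^2},\qquad A_g=\nabla^*\nabla-\cQ,
\]
where $\nabla$ is the covariant derivative on the sphere. Orient the sphere so that $g$ is holomorphic, and let $\bar D=\nabla_1+J\nabla_2$ be the Cauchy--Riemann operator. The line bundle $g^*TS^2$ has curvature $\cQ$, and the Bochner--Kodaira identities give
\[
A_g=\bar D^*\bar D,\qquad \bar D\bar D^*\ge2(\cQ+1)\ge2 .
\]
Thus $A_g$ commutes with $J$, and its nonzero eigenvalues satisfy $\mu\ge2$. Its kernel consists of the holomorphic sections, which form the tangent space to the manifold of profiles (cf.\ \cite{CLW}).

Near a defect we compare $u$ with its profile $g$ by the rotation $O$ about $g\times u$ which takes $g$ to $u$. The matrix $O-I$ has the properties \eqref{hardy}. Let $E_z:H^1\to H^{-1}$ be the operator of the form $\dd^2H$ restricted to $\xi=0$.

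\begin{lemma}\label{l:ell}
For $z$ near $z_0$ there are constants $c_0,C,\Lambda>0$ such that
\begin{equation}\label{garding}
\dd^2H(\delta,\delta)\ge c_0\|\delta\|_V^2-C\|\delta\|_Y^2,
\end{equation}
the operator $E_z+\Lambda$ is injective on $H^1$, and
\[
M(z)(\delta c,\delta\varphi)=(E_z+\Lambda)\bigl(\Gamma'(c)\delta c+\delta\varphi\bigr),\qquad \delta\varphi\in D_0,
\]
is a smooth family of isomorphisms onto $L^2$.
\end{lemma}

\begin{proof}
The operator $M(z)$ is bounded and smooth in $z$, since $\dd H\in Y$ is smooth. By continuity it is enough to treat $z=z_0$.

Consider first $L_g$ on a ball with the Dirichlet condition. Since $A_g\ge0$,
\[
\int v\cdot L_gv\ge\int|\partial_rv|^2\ge\frac14\int r^{-2}|v|^2 .
\]
The potential in $L_g$ is $O(r^{-2})$, so the form also controls $\|\nabla v\|^2_{L^2}$. Hence $L_g:H^1_0\to H^{-1}$ is an isomorphism.

Suppose that $L_gv\in L^2$. The components of $v$ along $\ker A_g$ are radial solutions of the Poisson equation in $\R^3$. They lie in $H^2$, so each is a constant plus an element of $D_0$. For the other components put $v=r^{1/2}v_1(\ln r)$. The symbol of $r^2L_g$ becomes $\mu-\frac34+p^2-2\ii p$, whose modulus is at least $\frac58(\mu+p^2)$. The Fourier transform in $\ln r$ therefore gives a solution with $r^{-2}v$, $r^{-1}\nabla v$, $\nabla^2v\in L^2$. It differs from the given one by a series in $r^\alpha$, where $\alpha(\alpha+1)=\mu$ and $\alpha\ge1$; the powers $r^{-1-\alpha}$ are not in $H^1$. This series lies in $D_0$ near the origin. So $L_g$ is also an isomorphism from $\ker A_g\oplus D_0$, with the Dirichlet condition, onto $L^2$.

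Now substitute $\eta=Ov$ in $E_{z_0}$. Apart from the bounded potential due to $U$, we get $L_g$ plus terms of the form
\[
\nabla O\cdot\nabla v,\qquad (\Delta O)v,\qquad (|\nabla m_0|^2-|\nabla g|^2)v .
\]
Cut off their coefficients to a small ball. By \eqref{hardy} they then have small norm both from $H^1_0$ to $H^{-1}$ and from $\ker A_g\oplus D_0$ to $L^2$. Coercivity persists. The Neumann series for the inverse converges in both pairs of spaces, so the regularity statement persists too.

Away from the defects $\nabla m_0\in L^6$, and the ordinary G\aa rding inequality and $H^2$ regularity apply. The terms of $\dd^2H$ containing $\xi$ are bounded by $C|\xi|\,\|\delta\|_V$. A partition of unity now gives \eqref{garding}. It also shows that every $\eta\in H^1$ with $E_{z_0}\eta\in L^2$ has the form $\Gamma'(c)\delta c+\delta\varphi$, and this representation is unique. For large $\Lambda$ the Lax--Milgram theorem completes the proof.
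\end{proof}

\section{Linearized dynamics}\label{s:linear}

In this section $z(t)$, $t\in\R$, is a smooth curve near $z_0$, constant outside a fixed bounded interval. It need not be a solution. We write $|\cdot|_n$ for the $C^n$ norm in time and assume a fixed bound on $|z|_4$. The linearization of \eqref{G} is
\[
\cL\delta=\Omega(\dot\delta,\cdot)-B(\delta,\cdot),\qquad
B(\delta,\delta')=\dd^2H(\delta,\delta')-\partial_\delta\Omega(\dot z,\delta').
\]
By \eqref{bounds}, the form $B$ satisfies an inequality of the type \eqref{garding}. By \eqref{dOmega} and the density of $D_0$ in $H^1$,
\begin{equation}\label{skew}
B(\delta,\delta')-B(\delta',\delta)=4\pi\sum_aq_a\det(\xi_a,\dot X_a,\xi_a')-\dot\Omega(\delta,\delta').
\end{equation}
The right-hand side is bounded on $Y\times Y$. In the energy identity, however, $\delta'=\dot\delta$. Then \eqref{skew} contains $\dot\xi$, which the energy does not control.

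To deal with this we use weighted norms, as in the theory of initial boundary value problems \cite{Kreiss}. For $\gamma\ge1$ put
\[
\lambda=\gamma+\ii\sigma,\qquad \hat\delta(\lambda)=\int e^{-\lambda t}\delta\,\dd t,\qquad
\|\delta\|_{s,V}^2=\int|\lambda|^{2s}\|\hat\delta\|_V^2\,\dd\sigma .
\]
We denote the resulting space by $H^s_\gamma(V)$, and similarly for other spaces of values. Multiplication by a bounded Lipschitz operator function of $t$ is bounded for $s=0$ and $s=1$, uniformly in $\gamma$. By interpolation the same holds for $s=\frac12$.

We treat the slightly more general equation
\begin{equation}\label{lin}
(\cL+R)\delta=S,
\end{equation}
where $R(t)$ is a form on $Y\times Y$ which is bounded together with $\dot R$.

\begin{lemma}\label{l:trace}
Let $\delta\in H^1_\gamma(V)$ and $S\in H^1_\gamma(V^*)$ satisfy \eqref{lin}. For large $\gamma$,
\begin{equation}\label{trace}
\|\delta\|_{1/2,Y}\le C\bigl(\gamma^{1/4}\|\delta\|_{0,V}+\|S\|_{1/2,V^*}\bigr).
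\end{equation}
\end{lemma}

\begin{proof}
\emph{Reduction to a half-line.} Work in a small ball about one defect, where the change from $x$ to $y$ is a translation, and omit the index $a$. Put
\[
w=Ov,\qquad Z_j=O^{-1}\partial_ju-\partial_jg,\qquad \tilde v=v-\xi_jZ_j .
\]
By \eqref{hardy}, $Z_j\in H^1$, so $\|\tilde v\|_{H^1}\le C\|\delta\|_V$. In this ball the left-hand side of \eqref{LL} is $u\times(u_t-\dot X\cdot\nabla u)+\tau$. Take its variation, apply $O^{-1}$ and project on $g^\perp$. Equation \eqref{lin} gives
\begin{equation}\label{bulk}
J\partial_t(\tilde v-\xi\cdot\nabla g)-L_g\tilde v=\rho+S_1 .
\end{equation}
Here $S_1$ collects $S$ and $L_g(\xi_jZ_j)$, so that
\begin{equation}\label{S1}
\|S_1\|_{1/2,H^{-1}}\le C\bigl(\|S\|_{1/2,V^*}+\|\xi\|_{1/2}\bigr).
\end{equation}

The remainder $\rho$ contains $R\delta$, which is bounded in $L^2$ by $C\|\delta\|_Y$. Up to bounded factors, its other terms are
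\[
\dot X\cdot\nabla w,\quad \nabla O\cdot\nabla v,\quad (\Delta O)v,\quad (|\nabla u|^2-|\nabla g|^2)v,\quad v,\quad \xi_j\dot Z_j,\quad \xi\cdot\nabla\dot g,
\]
and the products of $\eta$ with $m_t$ and with $\tau$. By \eqref{hardy}, each of them is bounded by
\[
r\,a(y,t)\bigl(|\nabla\eta|+r^{-1}|\eta|+r^{-1}|\xi|\bigr).
\]
The coefficient $a$ is a finite sum of moduli of functions that are $C^1$ in $t$ with values in $L^2$, and are constant in $t$ outside a bounded interval. Hence $\sup_ta\in L^2$. The Cauchy--Schwarz and Hardy inequalities give
\begin{equation}\label{rho}
\int r^{-1}\|e^{-\gamma t}\rho(y,\cdot)\|_{L^2_t}\,\dd y\le C\|\delta\|_{0,V}.
\end{equation}

The three fields $r\partial_jg$ are the images under $\dd g$ of a complex basis of the holomorphic vector fields on $S^2$. They lie in $\ker A_g$ and are independent over $\mathbb C$. Put $\langle e,v\rangle=e\cdot v+\ii(Je)\cdot v$, and choose $e^j(\omega,t)$ in their span with $\int_{S^2}\langle e^j,r\partial_lg\rangle=\delta_{jl}$. With a fixed cutoff $\chi(r)$ equal to one near zero, define
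\[
\Psi_j(r,t)=\chi(r)\,r\int_{S^2}\langle e^j,\tilde v-\xi\cdot\nabla g\rangle\,\dd\omega .
\]
Then $\|\Psi\|_{H^1(0,\infty)}\le C\|\delta\|_V$, and \eqref{bulk} becomes
\begin{equation}\label{half}
\ii\Psi_t+\Psi_{rr}=\rho_2+S_2,\qquad \Psi(0,t)=-\xi(t)\in\R^3 .
\end{equation}
The source $S_2$ obeys \eqref{S1} with values in $H^{-1}(0,\infty)$. The terms due to $\dot e^j$ and to derivatives of $\chi$ are included in $\rho_2$. By \eqref{rho} and the Plancherel and Minkowski inequalities, $\hat\rho_2$ is bounded in $L^2_\sigma L^1_r$ by $C\|\delta\|_{0,V}$.

\emph{Estimate of $\xi$.} Let $\sigma\le0$ and $k=|\lambda|^{1/2}\ge\sqrt\gamma$. Test the Laplace transform of \eqref{half} with
\[
h(r)=e^{-\sqrt\gamma\,r}\sin kr .
\]
Since $h(0)=0$, integration by parts gives
\begin{equation}\label{test}
-\ii\lambda\hat\xi\int_0^\infty h\,\dd r
=\int_0^\infty\hat\Psi_r\Bigl(h'-\ii\lambda\int_r^\infty h\Bigr)\dd r+\int_0^\infty(\hat\rho_2+\hat S_2)h\,\dd r .
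\end{equation}
We have
\[
\int_0^\infty h\,\dd r=\frac{k}{k^2+\gamma}\ge\frac1{2k},\qquad |h|\le1,\qquad \|h\|_{H^1}\le Ck\gamma^{-1/4}.
\]
The function $h$ is a combination of $e^{\nu r}$ with $\nu=-\sqrt\gamma\pm\ii k$. For each exponential the bracket in \eqref{test} equals $\nu^{-1}(\nu^2+\ii\lambda)e^{\nu r}$. Because $\sigma\le0$,
\[
|\nu^2+\ii\lambda|\le3\gamma+2k\sqrt\gamma\le5k\sqrt\gamma .
\]
So the bracket has $L^2$ norm at most $C\gamma^{1/4}$, and
\[
k|\hat\xi|\le C\bigl(\gamma^{1/4}\|\hat\Psi_r\|_{L^2}+\|\hat\rho_2\|_{L^1}+\gamma^{-1/4}k\|\hat S_2\|_{H^{-1}}\bigr).
\]
The displacement $\xi$ is real, so $|\hat\xi|$ is even in $\sigma$, and the frequencies $\sigma\le0$ suffice. Square, integrate and sum over the defects. For large $\gamma$ the term $\gamma^{-1/4}\|\xi\|_{1/2}$ coming from \eqref{S1} is absorbed on the left. This proves \eqref{trace} for $\xi$.

\emph{Estimate of $\eta$.} By \eqref{lin}, the time derivative of $\Omega(\delta,\cdot)$ is bounded in $V^*$ by $C\|\delta\|_V+\|S\|_{V^*}$. Restrict this functional to $\xi'=0$ and solve for $\eta$. We get $\eta=p+\xi\cdot n$, where $n$ is $C^1$ in $t$ with values in $L^2$ and
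\[
\|p\|_{1,H^{-1}}\le C\bigl(\|\delta\|_{0,V}+\|S\|_{0,V^*}\bigr).
\]
Pairing with $|\lambda|\hat\eta$ gives
\[
\|\eta\|_{1/2,L^2}^2\le\|\eta\|_{0,H^1}\|p\|_{1,H^{-1}}+C\|\eta\|_{1/2,L^2}\|\xi\|_{1/2},
\]
and \eqref{trace} follows.
\end{proof}

We can now close the energy estimate. By \eqref{skew}, $B-R=B_s+\tilde R$, where $B_s$ is symmetric and $\tilde R$ is of the same type as $R$. Evaluate \eqref{lin} on $e^{-2\gamma t}\dot\delta$ and integrate. Since $\Omega(\dot\delta,\dot\delta)=0$,
\[
\int e^{-2\gamma t}\bigl(\gamma B_s-\tfrac12\dot B_s\bigr)(\delta,\delta)\,\dd t
=-\int e^{-2\gamma t}\bigl[\tilde R(\delta,\dot\delta)+S(\dot\delta)\bigr]\dd t .
\]
By the Plancherel theorem the right-hand side is at most $C\|\delta\|^2_{1/2,Y}+C\|S\|_{1,V^*}\|\delta\|_{0,V}$. Also $\gamma\|\delta\|_{0,Y}^2\le\|\delta\|_{1/2,Y}^2$. The G\aa rding inequality and Lemma~\ref{l:trace} therefore give
\[
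\gamma\|\delta\|_{0,V}^2\le C\bigl(\gamma^{1/2}\|\delta\|_{0,V}^2+\gamma^{-1}\|S\|_{1,V^*}^2+\|S\|_{1,V^*}\|\delta\|_{0,V}\bigr).
\]
Hence, for $\gamma\ge\gamma_0$,
\begin{equation}\label{energy}
\gamma\|\delta\|_{0,V}\le C\|(\cL+R)\delta\|_{1,V^*}.
\end{equation}
The same proof works with the direction of time reversed.

Call a smooth function on $[0,T]$ \emph{flat} if it vanishes to infinite order at $t=0$.

\begin{lemma}\label{l:solve}
For each flat $S$ with values in $Y$, the equation $\cL\delta=S$ has a unique flat solution. It has the form $\delta=(\delta X,\Gamma'(c)\delta c+\delta\varphi)$, where $\delta z=(\delta X,\delta c,\delta\varphi)$ is flat with values in $D$. Its restriction to $[0,t]$ depends only on that of $S$. For a fixed integer $d$ and all $n$,
\begin{equation}\label{tame}
|\delta z|_n\le C_n\bigl(|S|_{n+d}+|z|_{n+d}|S|_d\bigr).
\end{equation}
\end{lemma}

\begin{proof}
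Extend $S$ by zero to $t<0$, and to a compactly supported function for $t>T$ by Seeley's operator \cite{Seeley}.

\emph{Existence.} The operator $\partial_t$ is invertible in the weighted spaces. For any integer $s$ and smooth $R$, Leibniz's rule gives
\[
\partial_t^s(\cL+R)\partial_t^{-s}=\cL+R+s\dot\Omega+K_s ,
\]
where $K_s:H^0_\gamma(V)\to H^1_\gamma(V^*)$ is bounded uniformly in $\gamma$. The form $s\dot\Omega$ can be included in $R$, and $K_s$ is absorbed in \eqref{energy} for large $\gamma$. So \eqref{energy} holds with the indices $(s,s+1)$ in place of $(0,1)$.

By \eqref{skew}, the formal adjoint of $\cL$ is again of the form $\cL+R$. Apply the time-reversed estimate to it with $s=-n-1$. The Hahn--Banach theorem gives a solution $\delta\in H^n_\gamma(V)$ for all sufficiently large $\gamma$. For $n=1$ only the bound on $|z|_4$ is used, and we enlarge $\gamma_0$ to cover this case.

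\emph{Independence of $\gamma$.} Let $\gamma\le\gamma'\le\gamma+1$. Choose a smooth $b(t)$ equal to $0$ for $t\le-1$ and to $(\gamma'-\gamma)t$ for $t\ge1$. The two solutions, multiplied by $e^{-b}$, lie in $H^1_\gamma(V)$. Conjugation by $e^b$ only adds $\dot b\,\Omega$ to $R$, so they coincide by \eqref{energy}.

Thus there is a single smooth solution. Each of its time derivatives solves the same equation with a smooth compactly supported source, so it belongs to $H^1_\gamma(V)$ for all $\gamma\ge\gamma_0$. Letting $\gamma\to\infty$ in \eqref{energy} shows that $\delta=0$ for $t<t_0$ whenever $S=0$ for $t<t_0$. This gives flatness and causality. It also gives uniqueness, since any flat solution can be extended to a compactly supported function.

\emph{The estimate.} Differentiate the equation $n$ times and include $n\dot\Omega$ in $R$. The remaining commutators have $\|\cdot\|_{1,V^*}$ norm at most
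\[
C_n\sum_{i=0}^n(1+|z|_{i+2})\|\delta\|_{n-i,V}\le C_n'\bigl(\|\delta\|_{n,V}+|z|_{n+2}\|\delta\|_{0,V}\bigr),
\]
by interpolation. For a value of $\gamma$ depending only on $n$, estimate \eqref{energy} yields
\[
\|\delta\|_{n,V}\le C_n\bigl(\|S\|_{n+1,V^*}+|z|_{n+2}\|S\|_{1,V^*}\bigr).
\]
Finally, restrict the equation to $\xi'=0$. By \eqref{bounds} it expresses $(E_z+\Lambda)\eta$ as an $L^2$-valued linear function of $(\delta,\dot\delta,S)\in V\times V\times Y$, with coefficients smooth in $(z,\dot z)$. Apply $M(z)^{-1}$ from Lemma~\ref{l:ell}. This gives $(\delta c,\delta\varphi)$. The Sobolev embedding in $t$ and interpolation then give \eqref{tame}.
\end{proof}

\section{Nonlinear dynamics}\label{s:nonlinear}

We now prove Theorem~\ref{t:main}. Because \eqref{tame} loses derivatives, we use the Nash--Moser theorem in Hamilton's form \cite[Theorems II.3.1.1 and III.1.1.1]{Hamilton}. It states that a smooth tame map between open sets of tame Fr\'echet spaces is locally invertible, provided that its derivative is invertible at every point and the family of inverses is continuous and tame. Tameness of the inverses means an estimate of the type \eqref{tame}.

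The flat functions on $[0,T]$ with values in a Hilbert space form a tame space. Indeed, smooth periodic functions do so by Fourier expansion, and Seeley's extension makes the flat functions a tame direct summand of them.

\emph{Existence.} Let $z^*(t)$ be the motion in the definition of compatibility, so that $G(z^*)$ is flat. Choose $T$ so small that $z^*$ stays near $z_0$. The map
\[
\mathcal P(\tilde z)=G(z^*+\tilde z)-G(z^*)
\]
takes small flat $D$-valued functions to flat $Y$-valued functions. It is a first-order differential operator in $t$, and its nonlinearity has bounded derivatives of all orders. Hence it is smooth and tame.

Fix an extension of $z^*$ to $\R$ which stays near $z_0$ and is constant for large $|t|$. Extend $\tilde z$ in the same way as $S$ above. Lemma~\ref{l:solve} then provides tame inverses of $\mathcal P'(\tilde z)$ for all small $|\tilde z|_4$. Their continuity follows by applying \eqref{tame} to the difference of two solutions. So the image of $\mathcal P$ contains a neighbourhood of zero.

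Let $\beta(t)$ be a cutoff equal to one for $t\le1$ and to zero for $t\ge2$. By flatness, $\beta(t/\varepsilon)G(z^*)\to0$ in every $C^n$ as $\varepsilon\to0$. For small $\varepsilon$ we can therefore solve
\[
\mathcal P(\tilde z)=-\beta(t/\varepsilon)G(z^*),
\]
a device taken from \cite{Ricci}. Then $z=z^*+\tilde z$ satisfies \eqref{G} on $[0,\varepsilon]$. Away from the defects, \eqref{LL} is an elliptic equation for $u$ whose source contains $u_t$. Interior regularity, applied repeatedly to $u$ and its time derivatives, gives smoothness in every $H^k$. Thus $z$ is a motion.

\emph{Uniqueness.} Let $z$ and $z'$ be two solutions starting at $m_0$. Since $\Omega$ is nondegenerate, \eqref{G} determines all time derivatives at $t=0$ recursively. So $\tilde z=z'-z$ is flat. It solves the equation linearized at $z$, with the quadratic Taylor remainder as its source. On $[0,t]$, Leibniz's rule and interpolation bound the $C^d$ norm of this remainder by $C|\tilde z|_{d+1}|\tilde z|_0$.

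By causality, \eqref{tame} may be used on $[0,t]$. All constants are independent of $t$, because flat functions extend by zero to the left. Hence
\[
|\tilde z|_0\le C|\tilde z|_{d+1}|\tilde z|_0\qquad\text{on }[0,t].
\]
The factor $|\tilde z|_{d+1}$ tends to zero with $t$, so $\tilde z=0$ for small $t$. The argument can be restarted at any instant up to which the solutions agree. They therefore agree on their whole common interval. The balance equations were derived in sections~\ref{s:balance} and~\ref{s:gyro}, and the proof is complete. \qed

\section{Application to the Thiele approach}\label{s:Thiele}

In the Thiele approach \cite{Thiele}, and in its higher-order versions \cite{MSB,Sheka}, the position of a defect obeys an ordinary differential equation of finite order. Let us see whether this can hold for a Bloch point. The following result also supplies initial states for Theorem~\ref{t:main}.

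\begin{theorem}\label{t:jets}
Take any state, with positions $X_a^0$ and profiles $g_a$, and put $f_a=-F_a(g_a)$. Let $X_a^*(t)$ be any smooth curves starting at $X_a^0$. Arbitrarily close to this state in $D$ there is a compatible state, with the same positions and profiles, whose solution satisfies $X_a(t)-X_a^*(t)=O(t^n)$ for every $n$.
\end{theorem}

\begin{proof}
Smooth functions with compact support away from the defects are dense in $D_0$. We may thus assume that the state is smooth away from the defects, equals $g_a$ near $X_a^0$, and equals $m_\infty$ outside a bounded set.

Keep the profiles constant, so that \eqref{law} holds, and let the defects follow $X_a^*(t)$. In the moving frame near a defect, seek a formal solution of \eqref{LL} as
\[
u=\frac{g+\psi}{|g+\psi|},\qquad \psi\sim\sum_{k\ge1}r^kp_k(s,\omega,t),\qquad s=\ln r,
\]
with $p_k\perp g$ polynomial in $s$ and smooth in $\omega,t$. Multiply \eqref{LL} by $r^2$. Every term other than $-r^2L_g\psi$ is then at least quadratic in $\psi$ or carries an extra factor $r$. So at order $r^k$ we must solve
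\[
\bigl[(\partial_s+k)(\partial_s+k+1)-A_g\bigr]p_k=\text{a polynomial determined by }p_1,\dots,p_{k-1}.
\]
On the eigenspace $\mu=k(k+1)$, if there is one, the operator is $\partial_s(\partial_s+2k+1)$, which is onto polynomials. On the complement it is invertible on polynomials. Hence all $p_k$ exist.

Sum the series by Borel's method, cutting off the $k$th term at a radius $r_k$. Each term tends to zero in $D_0$ as $r_k\to0$, so the change of the initial state is as small as we wish. The error in \eqref{LL} is now smooth, has bounded support, and vanishes to infinite order at the defects.

If this error is $O(t^n)$, its leading coefficient is removed by adding $t^{n+1}\varphi_{n+1}(y)$ to $\psi$. The function $\varphi_{n+1}$ again has the three properties just listed, with support in the same set. A second Borel summation, in $t$, gives a motion which satisfies \eqref{G} to infinite order. Its initial state is therefore compatible. The solution from Theorem~\ref{t:main} has the same Taylor series at $t=0$.
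\end{proof}

In particular, free Bloch points do move, and with constant energy. For example, take a pair with profiles $\pm\omega$ and $f_a=0$. Their velocities, accelerations and all higher derivatives at one instant can be chosen arbitrarily. No Thiele equation of finite order can therefore be exact for all solutions. By \eqref{balance}, the momentum $P$ of such a pair is in general not conserved.

What replaces the Thiele equation can be seen in linear response. Consider the hedgehog $g=\omega$ in an infinite medium with $U=0$, at rest for $t<0$. This configuration has infinite energy, and we solve only its linearized equation. The equation for spin waves on this background is known \cite{Elias}; the mobility of the defect enters through the boundary condition.

The three translational modes are $W=r^{-1}\Psi_j\,r\partial_j\omega$, where $\ii$ acts as $J$. They obey \eqref{half} with no source and with $\Psi(0,t)=-X(t)$. The decaying solution is
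\[
\hat\Psi=-\hat X\exp\bigl(-e^{-\ii\pi/4}\sqrt\lambda\,r\bigr),\qquad \lambda>0 .
\]
The value $\Psi_r(0,t)$ gives the change of the profile. Its imaginary part is a rotation, which leaves $\cQ$ unchanged. Its real part $b$ has $\hat b=\sqrt{\lambda/2}\,\hat X$ and changes $\cQ$ by $-2b\cdot\omega$. By \eqref{F}, $F=-8\pi b/3$, and \eqref{law} becomes
\begin{equation}\label{Basset}
\frac{4\sqrt{2\pi}}{3}\int_0^t\frac{\dot X(t')}{\sqrt{t-t'}}\,\dd t'=f(t).
\end{equation}
This is a derivative of order one half, like the Basset force on a sphere in a viscous fluid. Here it is produced by spin waves, with no damping. A weak constant force switched on at $t=0$ gives $X=3f\sqrt t/(2\pi)^{3/2}$.

\section{Conclusion}\label{s:concl}

We have extended the momentum balance of \cite{Sheka} to defects at which the magnetization itself is singular. For Bloch points the balance \eqref{balance} contains an exchange force as well as a gyroscopic one. Prescribing the exchange force by \eqref{law} closes the conservative Landau--Lifshitz equation: for any number of defects of any charges, each compatible state has a unique local evolution. This holds although the gyroscopic form is not closed, see \eqref{dOmega}. The trajectories obey no exact Thiele equation of finite order, and the linear response of a hedgehog is given by \eqref{Basset}.

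The results are local in time and concern motions that are smooth in time. They do not describe the creation, splitting or annihilation of defects, and the stray field is not included. In a crystal the pinning force of the lattice is of the order of the exchange constant \cite{Kim}, so $f_a=0$ is an idealization specific to the continuum model.

\end{document}
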